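\documentclass[]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the weighted version of Saitoh's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Guan and Yuan's weighted version of Saitoh's
conjecture, including the characterization of equality. The boundary values of
the weighted Szeg\"o kernel are extended to the domain by an explicit formula,
and the Bergman projection of the extension is a multiple of the weighted
Bergman kernel. No $L^2$ extension theorem, concavity of minimal $L^2$
integrals, or form of the Suita conjecture is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\mathbb C$ be a bounded domain whose boundary consists of $n$
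disjoint analytic Jordan curves, and fix $z_0\in D$. The Hardy class $H^2(D)$
consists of the $f\in\mathcal O(D)$ for which $|f|^2$ has a harmonic majorant.
We write $G_D$ for the negative Green function, $\nu$ for the outer unit normal
regarded as a complex number, and $\partial_\nu$ for the derivative along
$\nu$. Integrals over $D$ are taken with respect to area.

Two reproducing kernels will be compared. For a positive continuous function
$\lambda$ on $\partial D$, the weighted Szeg\"o kernel
$K_\lambda(\cdot,\overline{z_0})\in H^2(D)$ (see \cite{nehari}) is determined by
$$f(z_0)=\frac1{2\pi}\int_{\partial D}f\,
\overline{K_\lambda(\cdot,\overline{z_0})}\,\lambda\,|dz|,\qquad f\in H^2(D).$$
For a measurable weight $\rho$ on $D$ which is locally bounded away from zero
outside a discrete set, $A^2_\rho:=\mathcal O(D)\cap L^2(D,\rho)$ is a Hilbert
space. Its Bergman kernel $B_\rho(\cdot,\overline{z_0})\in A^2_\rho$ is
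determined by
$$f(z_0)=\int_Df\,\overline{B_\rho(\cdot,\overline{z_0})}\,\rho,
\qquad f\in A^2_\rho.$$
Put $B_\rho(z_0):=B_\rho(z_0,\overline{z_0})$, and write $B(z_0)$ when
$\rho\equiv1$. The conjugate Hardy $H^2$ kernel $\hat K(z_0)$ is
$K_\lambda(z_0,\overline{z_0})$ for $\lambda=(\partial_\nu G_D(\cdot,z_0))^{-1}$.

Let $c_\beta(z_0):=\exp\lim_{z\to z_0}(G_D(z,z_0)-\log|z-z_0|)$. The
conjectures of Suita \cite{suita} and Saitoh \cite{saitoh} are, respectively,
the first and the second inequality below (see \cite{yamada}).

\begin{Conjecture}
For $n>1$ one has $c_\beta(z_0)^2<\pi B(z_0)<\hat K(z_0)$.
\end{Conjecture}

Both have been settled. The estimate $c_\beta^2\le\pi B$ for planar domains is
due to B\l ocki \cite{blocki}, and its equality case to Guan--Zhou \cite{GZ}.
Guan \cite{guan} deduced Saitoh's conjecture from that equality case and the
concavity of minimal $L^2$ integrals. Guan--Yuan \cite{GY} then obtained a
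weighted version, which they extended to products of domains \cite{GYprod} and
to finitely many points \cite{GYmin}. The proofs known to us all go through the
concavity property.

Equality in the weighted version is described by characters. Let
$p:\mathbb D\to D$ be a universal covering by the unit disc. For $u$ harmonic on
$D$, choose $f_u,f_{z_0}\in\mathcal O(\mathbb D)$ with $|f_u|=p^*e^{u}$ and
$|f_{z_0}|=p^*e^{G_D(\cdot,z_0)}$. Each deck transformation multiplies these
functions by unimodular constants. This defines characters $\chi_u$ and
$\chi_{z_0}$ of $\pi_1(D)$, and $\chi_{-u}=\chi_u^{-1}$.

The purpose of this article is to prove the theorem of \cite{GY} directly, by
classical function theory of one variable.

\subsection{Main result}\label{sec:main}

For a subharmonic function $\sigma$, the Lelong number $v(dd^c\sigma,z_0)$ is the
mass of $\frac1{2\pi}\Delta\sigma$ at $z_0$. Throughout the article, $\psi$ and
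$\varphi$ are measurable functions on $\overline D$, and we assume the
following.
\begin{itemize}
\item $\psi$ is subharmonic on $D$ with $p_0:=v(dd^c\psi,z_0)>0$, and is $C^1$
on a neighborhood of $\partial D$ in $\overline D$. On $\partial D$, $\psi=0$ and
$\partial_\nu\psi>0$.
\item $\Phi:=\varphi+2\psi$ is subharmonic on $D$ with $v(dd^c\Phi,z_0)\ge2$,
and $\varphi$ is continuous at every point of $\partial D$.
\item $c$ is a positive Borel function on $[0,+\infty)$ with $c(0)=1$ and
$$I:=\int_0^{+\infty}c(t)e^{-t}dt<+\infty.$$
\item $\rho:=e^{-\varphi}c(-2\psi)$ is bounded away from zero on compact subsets
of $D\setminus Z$, for some discrete subset $Z\subset\{\psi=-\infty\}$ of $D$.
\end{itemize}
From now on $\lambda:=\rho\,(\partial_\nu\psi)^{-1}$ on $\partial D$, and
$K_{\rho,\psi}(z_0):=K_\lambda(z_0,\overline{z_0})$.

\begin{Theorem}[cf. \cite{GY}]\label{thm:main}
We have
\begin{equation}\label{eq:main}
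K_{\rho,\psi}(z_0)\ge\left(\int_0^{+\infty}c(t)e^{-t}dt\right)\pi B_\rho(z_0).
\end{equation}
The two sides are equal exactly when the following three conditions are met:

$(1)$ $\varphi+2\psi=2G_D(\cdot,z_0)+2u$ for a harmonic function $u$ on $D$;

$(2)$ $\psi=p_0G_D(\cdot,z_0)$;

$(3)$ $\chi_{z_0}=\chi_{-u}$.
\end{Theorem}

\begin{Remark}[cf. \cite{GY}]\label{rem:kernels}
Under $(1)$--$(3)$ there is a constant $c_1$ such that
$$K_\lambda(\cdot,\overline{z_0})=\pi I\,B_\rho(\cdot,\overline{z_0})
=c_1\,(p_*f_{z_0})'\,p_*f_u .$$
\end{Remark}

\begin{Remark}
The main theorem of \cite{GY} is Theorem \ref{thm:main} under further
hypotheses: $B_\rho(z_0)>0$; $c(t)e^{-t}$ is decreasing (so that $c$ is Borel)
and continuous at $0$; and either $(\psi-p_0G_D(\cdot,z_0))(z_0)>-\infty$, or
$\varphi+2\alpha\psi$ is subharmonic near $z_0$ for some $\alpha\in[0,1)$. The
proof below needs none of these. Saitoh's conjecture is the case
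$\psi=G_D(\cdot,z_0)$, $\varphi\equiv0$, $c\equiv1$, because $\chi_{z_0}$ is
trivial only for $n=1$ (see \cite{suita}).
\end{Remark}

\subsection{The method and earlier work}

Let $h$ be the weighted Garabedian kernel, a holomorphic function on
$D\setminus\{z_0\}$ with a simple pole of residue $1$ at $z_0$. The proof
studies the single function
$$T=2\,\overline h\,e^{\varphi+2\psi}\,\frac{\partial\psi}{\partial z}.$$
On $\partial D$ it is the Szeg\"o kernel. On $D$ its Bergman projection is
$\pi IB_\rho(\cdot,\overline{z_0})$, and its squared norm is at most
$\pi IK_{\rho,\psi}(z_0)$. So \eqref{eq:main} follows because a projection does
not increase norms, and equality forces $T$ to be holomorphic.

This replaces the two substantial theorems that \cite{GY} takes from
\cite{GYconc}, namely the concavity of minimal $L^2$ integrals and the
characterization of their linearity. No $\overline\partial$-equation is solved,
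and no boundary behavior of the Bergman kernel is needed.

The ingredients have precedents. The kernel $h$ and its boundary relation with
the Szeg\"o kernel are due to Garabedian \cite{garabedian} and, with weights, to
Nehari \cite{nehari}. B\l ocki--Zwonek \cite[Theorem 1]{BZ} bound the Bergman
kernel from above by the Cauchy--Pompeiu formula with a cut-off function,
followed by the Cauchy--Schwarz inequality. Our proof of \eqref{eq:main} follows
that scheme, with $h$ in place of $1/(z-z_0)$ and a cut-off built from $c$ and
$\psi$. Lemma \ref{l:poisson} is a version of the monotonicity contained in the
Lelong--Jensen formula (see \cite{demailly}).

\section{Preparations}

This section lists the classical facts we rely on, proves two integral formulas
for $\psi$, and applies them to $T$.

\subsection{Some classical results}

\begin{Lemma}[see \cite{rudin}]\label{l:hardy}
$(i)$ Every $f\in H^2(D)$ has nontangential boundary values in
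$L^2(\partial D)$, and is their Cauchy integral.

$(ii)$ If $g\in L^2(\partial D)$ and $\int_{\partial D}fg\,dz=0$ for all $f$
holomorphic near $\overline D$, then $g$ is the boundary function of an element
of $H^2(D)$.

$(iii)$ $\mathcal O(D)\cap C(\overline D)$ is dense in $H^2(D)$ for the norm of
$L^2(\partial D)$.
\end{Lemma}

We use the basic properties of subharmonic functions $\sigma\not\equiv-\infty$
(see \cite{ransford}). In particular, the Riesz decomposition shows that
$\sigma\in W^{1,1}_{\rm loc}$, and that
\begin{equation}\label{eq:riesz}
\sigma(x)\le\frac1{2\pi}\int_DG_D(x,\cdot)\,\Delta\sigma
\qquad\text{for all $x\in D$, if $\sigma\le0$ on $D$.}
\end{equation}
The Poisson kernel of $D$ is
$P(z,\zeta):=\frac1{2\pi}(\partial_\nu G_D(\cdot,z))(\zeta)$, where $z\in D$ and
$\zeta\in\partial D$.

\begin{Lemma}\label{l:char}
Conditions $(1)$ and $(3)$ both hold if and only if $\Phi=2\log|q|$ for some
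$q\in\mathcal O(D)$ whose only zero is a simple zero at $z_0$.
\end{Lemma}

\begin{proof}
In either case $u=\Phi/2-G_D(\cdot,z_0)$ is harmonic on $D$. Up to a unimodular
constant, $f_{z_0}f_u$ is the only holomorphic function on $\mathbb D$ with
modulus $p^*e^{\Phi/2}$. It descends to $D$ exactly when its character
$\chi_{z_0}\chi_{-u}^{-1}$ is trivial.
\end{proof}

\subsection{Two integral formulas for $\psi$}

By the maximum principle, $\psi<0$ on $D$. Also $\psi$ tends to $0$ at
$\partial D$ and to $-\infty$ at $z_0$. The null set $\{\psi=-\infty\}$ is
ignored in area integrals. In the next two lemmas, $a\ge0$ is a Borel function
on $(-\infty,0)$ with $A:=\int_{-\infty}^0a(s)ds<+\infty$.

\begin{Lemma}\label{l:cauchy}
For $f\in\mathcal O(D)$,
$$\int_D\frac{f}{z-z_0}\,a(\psi)\,\psi_{\bar z}=\pi Af(z_0),$$
provided that the integral converges absolutely.
\end{Lemma}

\begin{proof}
First let $a$ be continuous with compact support. Then
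$\eta:=\int_\psi^0a(s)ds$ belongs to $W^{1,1}(D)$, has compact support in $D$,
equals $A$ near $z_0$, and satisfies $\eta_{\bar z}=-a(\psi)\psi_{\bar z}$. The
claim is the Cauchy--Pompeiu formula
$$(f\eta)(z_0)=-\frac1\pi\int_D\frac{f\,\eta_{\bar z}}{z-z_0},$$
which passes from smooth $\eta$ to our $\eta$ by mollification.

If $J\subset(-\infty,0)$ is compact, then $\psi^{-1}(J)$ is relatively compact
in $D\setminus\{z_0\}$. So $\psi$ pushes the measure with density
$f\psi_{\bar z}/(z-z_0)$ forward to a locally finite complex measure on
$(-\infty,0)$, and we have just shown that this measure is $\pi f(z_0)\,ds$. For
general $a$, the claim therefore holds for $\min(a,j)\mathbf 1_{[-j,-1/j]}$. Let
$j\to\infty$ and use dominated convergence.
\end{proof}

\begin{Lemma}\label{l:poisson}
For every $\zeta\in\partial D$,
$$\int_DP(\cdot,\zeta)\,a(\psi)\,|\nabla\psi|^2\le A\,\partial_\nu\psi(\zeta).$$
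\end{Lemma}

\begin{proof}
The lemma says that $\psi$ pushes the measure with density
$P(\cdot,\zeta)|\nabla\psi|^2$ forward to a measure on $(-\infty,0)$ which is at
most $\partial_\nu\psi(\zeta)\,ds$. It is enough to test this on continuous
$a\ge0$ with compact support.

For such $a$, put $b(s):=\int_0^s\int_{-\infty}^\tau a(r)\,dr\,d\tau$. On
$(-\infty,0]$ this function is $C^2$, bounded, convex and nondecreasing, with
$b(0)=0$ and $b'(0)=A$. Hence $\sigma:=b(\psi)\le0$ is subharmonic. The
mollifications $\psi_\varepsilon$ of $\psi$ are smooth and subharmonic, so
$$\Delta\, b(\psi_\varepsilon)
=a(\psi_\varepsilon)|\nabla\psi_\varepsilon|^2
+b'(\psi_\varepsilon)\Delta\psi_\varepsilon
\ge a(\psi_\varepsilon)|\nabla\psi_\varepsilon|^2 .$$
As $\varepsilon\to0$, the left side tends to $\Delta\sigma$ as a distribution,
and the right side tends to $a(\psi)|\nabla\psi|^2$ a.e. Fatou's lemma gives
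$\Delta\sigma\ge a(\psi)|\nabla\psi|^2$ as measures. By \eqref{eq:riesz}, for
small $t>0$,
$$\int_D\frac{-G_D(\zeta-t\nu(\zeta),\cdot)}{2\pi t}\,a(\psi)|\nabla\psi|^2
\le\frac{-\sigma(\zeta-t\nu(\zeta))}{t}.$$
As $t\to0$, the positive quotient under the integral tends to $P(\cdot,\zeta)$,
and the right side tends to $b'(0)\partial_\nu\psi(\zeta)$. A second use of
Fatou's lemma finishes the proof.
\end{proof}

\subsection{A reproducing function}

From here on $a(s):=c(-2s)e^{2s}$. Then $A=I/2$, and
$$\rho=e^{-\Phi}a(\psi)\quad\text{a.e. on }D,\qquad
\lambda=e^{-\Phi}(\partial_\nu\psi)^{-1}\quad\text{on }\partial D.$$
Since $v(dd^c\Phi,z_0)\ge2$, the function $\Phi_0:=\Phi-2\log|z-z_0|$ extends
subharmonically across $z_0$. It is continuous at every point of $\partial D$.

Given $g\in H^2(D)$ with $g(z_0)=1$, we define, both on $D$ and on $\partial D$,
\begin{equation}\label{eq:def}
h:=\frac g{z-z_0},\qquad w:=|h|^2e^\Phi=|g|^2e^{\Phi_0},\qquad
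T:=2\,\overline h\,e^\Phi\psi_z .
\end{equation}
Note that $\log w$ is subharmonic on $D$. Let $W$ be the Poisson integral of
$w|_{\partial D}\in L^1(\partial D)$. As $\psi$ vanishes on $\partial D$, we have
$2\psi_{\bar z}=\nu\,\partial_\nu\psi$ there. Consequently
\begin{align}
\overline T\rho&=2h\,a(\psi)\psi_{\bar z},&
|T|^2\rho&=w\,a(\psi)|\nabla\psi|^2&&\text{a.e. on }D,\label{eq:int}\\
\overline T\lambda&=h\nu,&
|T|^2\lambda&=w\,\partial_\nu\psi&&\text{a.e. on }\partial D.\label{eq:bdry}
\end{align}

\begin{Lemma}\label{l:T}
We have $w\le W$ on $D$, and
\begin{equation}\label{eq:norm}
\int_D|T|^2\rho+\int_D(W-w)\,a(\psi)|\nabla\psi|^2
\le\frac I2\int_{\partial D}|T|^2\lambda\,|dz|<+\infty.
\end{equation}
The orthogonal projection of $T\in L^2(D,\rho)$ onto $A^2_\rho$ is
$F:=\pi IB_\rho(\cdot,\overline{z_0})$.
\end{Lemma}

\begin{proof}
By Lemma \ref{l:hardy}, there are $g_j\in\mathcal O(D)\cap C(\overline D)$
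converging to $g$ in $L^2(\partial D)$, and hence pointwise on $D$. The function
$|g_j|^2e^{\Phi_0}$ is subharmonic on $D$ and continuous at each boundary point,
so it is at most its Poisson integral. In the limit, $w\le W$.

By \eqref{eq:int}, the left side of \eqref{eq:norm} is
$\int_DW\,a(\psi)|\nabla\psi|^2$. Multiply the inequality of Lemma
\ref{l:poisson} by $w(\zeta)$ and integrate over $\partial D$. This gives
$$\int_DW\,a(\psi)|\nabla\psi|^2
\le\frac I2\int_{\partial D}w\,\partial_\nu\psi\,|dz|<+\infty,$$
which is \eqref{eq:norm} by \eqref{eq:bdry}.

Finally, let $f\in A^2_\rho$. Then $f\overline T\rho$ is integrable by the
Cauchy--Schwarz inequality. By \eqref{eq:int} and Lemma \ref{l:cauchy},
$$\int_Df\,\overline T\rho=2\int_D\frac{fg}{z-z_0}\,a(\psi)\psi_{\bar z}
=\pi If(z_0)=\int_Df\,\overline F\rho .$$
Thus $T-F$ is orthogonal to $A^2_\rho$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Remark \ref{rem:kernels}}

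\begin{proof}[Proof of Theorem \ref{thm:main}]
Step 1 gives the inequality, Step 2 derives $(1)$--$(3)$ from equality, and
Step 3 gives the converse. Recall that $dz=i\nu|dz|$ on $\partial D$.

\medskip
\emph{Step 1.} Let $S:=K_\lambda(\cdot,\overline{z_0})$. It reproduces the
constant $1$, so $S\not\equiv0$ and
$$2\pi K_{\rho,\psi}(z_0)=\int_{\partial D}|S|^2\lambda\,|dz|>0.$$
Put $g:=(z-z_0)\overline S\lambda\overline\nu\in L^2(\partial D)$. For $f$
holomorphic near $\overline D$, the reproducing property gives
$$\int_{\partial D}fg\,dz=i\int_{\partial D}(z-z_0)f\,\overline S\lambda\,|dz|=0 .$$
By Lemma \ref{l:hardy}, $g\in H^2(D)$ and
$$g(z_0)=\frac1{2\pi i}\int_{\partial D}\frac{g\,dz}{z-z_0}
=\frac1{2\pi}\int_{\partial D}\overline S\lambda\,|dz|=1 .$$
Use this $g$ in \eqref{eq:def}. By \eqref{eq:bdry},
$\overline T\lambda=h\nu=\overline S\lambda$, that is, $T=S$ on $\partial D$.
Since $\int_D|F|^2\rho=(\pi I)^2B_\rho(z_0)$, Lemma \ref{l:T} and Pythagoras'
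theorem yield
\begin{equation}\label{eq:key}
(\pi I)^2B_\rho(z_0)+\int_D|T-F|^2\rho+\int_D(W-w)\,a(\psi)|\nabla\psi|^2
\le\pi I\,K_{\rho,\psi}(z_0).
\end{equation}
Both integrands are nonnegative, and \eqref{eq:main} follows.

\medskip
\emph{Step 2.} Suppose that \eqref{eq:main} is an equality. Then both integrals
in \eqref{eq:key} vanish. From the first, $T=F$ a.e. The function $F$ is
holomorphic and $F(z_0)=K_{\rho,\psi}(z_0)>0$, so $T\ne0$ a.e., and therefore
$\nabla\psi\ne0$ a.e. The second integral now shows that $w=W$ a.e.

The function $W$ is positive and harmonic, and $\log w$ is subharmonic. Hence
$$0\le\Delta\log W=-\frac{|\nabla W|^2}{W^2},$$
and $W$ is a constant $C>0$. Subharmonic functions which agree a.e. agree
everywhere, so $w=|g|^2e^{\Phi_0}\equiv C$. In particular $g$ has no zeros, and
$\Phi=2\log|q|$ with $q:=\sqrt C\,(z-z_0)/g$. Lemma \ref{l:char} gives $(1)$
and $(3)$.

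Moreover, a.e. on $D$,
$$2C\psi_z=2w\psi_z=hT=hF .$$
The right side is holomorphic on $D\setminus\{z_0\}$, so the measure
$\Delta\psi=4\partial_{\bar z}\psi_z$ is carried by $\{z_0\}$. Thus
$\psi-p_0G_D(\cdot,z_0)$ extends to a harmonic function on $D$ with zero
boundary values. This proves $(2)$.

\medskip
\emph{Step 3.} Suppose that $(1)$--$(3)$ hold, and take $q$ from Lemma
\ref{l:char}. The modulus $|q|=e^{\Phi/2}$ is continuous on $\overline D$ and
positive on $\partial D$. So $g:=q'(z_0)(z-z_0)/q$ is bounded and holomorphic,
with $g(z_0)=1$. For this choice of $g$, \eqref{eq:def} reads
\begin{equation}\label{eq:explicit}
T=2\,\overline{q'(z_0)}\,q\,\psi_z\quad\text{on }D.
\end{equation}
By $(2)$, $\psi_z$ is holomorphic apart from a simple pole at $z_0$, which the
zero of $q$ cancels. Hence $T$ is a bounded holomorphic function. Its
nontangential limits are the values assigned to $T$ on $\partial D$ by
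\eqref{eq:def}, because $\Phi$ and $\psi_z$ are continuous at boundary points.

For $f\in H^2(D)$, \eqref{eq:bdry} and Cauchy's formula for $fg\in H^2(D)$ give
$$\frac1{2\pi}\int_{\partial D}f\,\overline T\lambda\,|dz|
=\frac1{2\pi i}\int_{\partial D}\frac{fg}{z-z_0}\,dz=f(z_0),$$
so $T=K_\lambda(\cdot,\overline{z_0})$. On the other hand, by Lemma \ref{l:T}
the holomorphic function $T$ lies in $A^2_\rho$, and so it equals its projection
$F$. Therefore
\begin{equation}\label{eq:equal}
K_\lambda(\cdot,\overline{z_0})=T=\pi IB_\rho(\cdot,\overline{z_0}).
\end{equation}
Evaluating at $z_0$ gives equality in \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:kernels}]
By the proof of Lemma \ref{l:char}, we may take $q=p_*(f_{z_0}f_u)$ in Step 3.
Condition $(2)$ gives $2\psi_z=p_0(p_*f_{z_0})'/p_*f_{z_0}$. Then
\eqref{eq:explicit} and \eqref{eq:equal} give the claim, with
$c_1=p_0\overline{q'(z_0)}$.
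\end{proof}

\begin{thebibliography}{99}

\bibitem{blocki} Z. B\l ocki, \emph{Suita conjecture and the Ohsawa--Takegoshi
extension theorem}, Invent. Math. 193 (2013), 149--158.

\bibitem{BZ} Z. B\l ocki and W. Zwonek, \emph{One dimensional estimates for the
Bergman kernel and logarithmic capacity}, Proc. Amer. Math. Soc. 146 (2018),
2489--2495; arXiv:1703.09297.

\bibitem{demailly} J.-P. Demailly, \emph{Mesures de Monge--Amp\`ere et mesures
pluriharmoniques}, Math. Z. 194 (1987), 519--564.

\bibitem{garabedian} P. R. Garabedian, \emph{Schwarz's lemma and the Szeg\"o
kernel function}, Trans. Amer. Math. Soc. 67 (1949), 1--35.

\bibitem{guan} Q. A. Guan, \emph{A proof of Saitoh's conjecture for conjugate
Hardy $H^2$ kernels}, J. Math. Soc. Japan 71 (2019), 1173--1179.

\bibitem{GYconc} Q. A. Guan and Z. Yuan, \emph{Concavity property of minimal
$L^2$ integrals with Lebesgue measurable gain}, Nagoya Math. J. 252 (2023),
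842--905.

\bibitem{GY} Q. A. Guan and Z. Yuan, \emph{A weighted version of Saitoh's
conjecture}, Publ. RIMS Kyoto Univ. 60 (2024), 539--559; arXiv:2207.10976.

\bibitem{GYprod} Q. A. Guan and Z. Yuan, \emph{Hardy space, kernel function and
Saitoh's conjecture on products of planar domains}, arXiv:2210.14579.

\bibitem{GYmin} Q. A. Guan and Z. Yuan, \emph{Minimal $L^2$ integrals for the
Hardy spaces and the Bergman spaces}, arXiv:2304.01630.

\bibitem{GZ} Q. A. Guan and X. Y. Zhou, \emph{A solution of an $L^2$ extension
problem with an optimal estimate and applications}, Ann. of Math. (2) 181
(2015), 1139--1208.

\bibitem{nehari} Z. Nehari, \emph{On weighted kernels}, J. Analyse Math. 2
(1952), 126--149.

\bibitem{ransford} T. Ransford, \emph{Potential Theory in the Complex Plane},
Cambridge University Press, Cambridge, 1995.

\bibitem{rudin} W. Rudin, \emph{Analytic functions of class $H_p$}, Trans. Amer.
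Math. Soc. 78 (1955), 46--66.

\bibitem{saitoh} S. Saitoh, \emph{Theory of Reproducing Kernels and its
Applications}, Pitman Research Notes in Mathematics 189, Longman, Harlow, 1988.

\bibitem{suita} N. Suita, \emph{Capacities and kernels on Riemann surfaces},
Arch. Rational Mech. Anal. 46 (1972), 212--217.

\bibitem{yamada} A. Yamada, \emph{Topics related to reproducing kernels, theta
functions and the Suita conjecture} (Japanese), S\=urikaisekikenky\=usho
K\=oky\=uroku 1067 (1998), 39--47.

\end{thebibliography}

\end{document}
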